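# Uniqueness of the integrable manifold for Cooper pairs coupled to self-interacting molecular bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $M$ Cooper pair levels, with energies $\varepsilon_j$ and couplings $g_j$ to a molecular boson with self-interaction $U$. The model is known to be Bethe ansatz solvable when $g_j^2-2U\varepsilon_j$ is independent of $j$. We prove a converse. If $U\neq0$, the levels are distinct and this condition fails, then every conserved operator whose terms involve at most $(M-2)/6$ levels is a polynomial in the Hamiltonian and the particle number. No genericity is assumed, and the dependence on the boson is unrestricted. For $U=0$ we obtain the same conclusion whenever the $|g_j|$ are distinct. In that case the permitted number of levels per term grows logarithmically with $M$ in general, and linearly for almost all couplings.

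## 1 Introduction

Molecular condensates formed from ultracold fermions [1] have motivated a search for integrable models in which Cooper pairs convert into bosons. A much studied family is

$$H=UN_b^2+\omega N_b+\sum_{j=1}^M2\varepsilon_jS_j^z+\sum_{j=1}^Mg_j(b^\dagger S_j^-+bS_j^+).\tag{1}$$

Here $[b,b^\dagger]=1$, $N_b=b^\dagger b$, and the parameters are real. The spin-1/2 operators describe pairs on the unblocked levels, with $[S_j^z,S_j^\pm]=\pm S_j^\pm$ and $[S_j^+,S_j^-]=2S_j^z$. The particle number $N=N_b+\sum_j(S_j^z+\frac12)$ is conserved.

Following Gaudin [2], Dukelsky et al. [3] solved the case $U=0$, $g_j=g$. Hibberd, Dunning and Links [4] found a second integrable manifold, on which $g_j^2=2U\varepsilon_j$ and $\omega=U(M-2N)$. The restriction on $\omega$ was removed in [5]. Birrell, Isaac and Links [6] unified these results by solving (1) whenever

$$g_j^2-2U\varepsilon_j\ \text{ is independent of }j.\tag{2}$$

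Their derivation assumes factorised eigenstates and shows that (2) is sufficient. It leaves open whether other integrable manifolds exist. Indeed, Tang et al. [7, Appendix C.3] conjectured that the inhomogeneous Tavis–Cummings model, with $U=0$, equal $\varepsilon_j$ and unequal $g_j$, is integrable.

Our aim is to determine the conserved operators without any ansatz for the eigenstates. Spectral projections are always conserved, so some restriction is needed. We call an operator *$k$-body* if it is a sum of terms $B\otimes m$, where $m$ is a product of spin operators on at most $k$ levels and $B$ is an arbitrary infinite matrix in the boson number basis. Since $H$ is banded, its commutator with such an operator is defined entry by entry. Richardson–Gaudin charges are two-body.

We assume throughout that all $g_j\neq0$ and that the pairs $(\varepsilon_j,g_j^2)$ are distinct. Otherwise there is a decoupled level or an exchange symmetry. Let $k\ge1$.

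**Theorem 1.** *Let $U\neq0$ and $M\ge6k+2$. If (2) fails, every $k$-body operator commuting with $H$ is a linear combination of the $H^aN^c$ with $a+c\le k$.*

When (2) holds there are $M$ linearly independent, commuting two-body charges. Hence for $U\ne0$ and $M\ge14$, condition (2) is necessary and sufficient for integrability by few-body charges.

**Theorem 2.** *Let $U=0$ and let the $|g_j|$ be distinct. The conclusion of Theorem 1 holds for all $\varepsilon_j$ and $\omega$ in each of the following cases:*

*(a) $M\ge7^k$;*

*(b) $M\ge3k$, and no sum $\pm g_{j_1}\pm\dots\pm g_{j_p}$ over $1\le p\le k$ distinct levels vanishes.*

In particular, the integrability conjectured in [7] for the Tavis–Cummings model cannot come from charges involving a bounded number of levels.

Eliminating charges through their leading terms is the strategy Shiraishi used for spin chains [8]. It has been extended to the Holstein model [9], and a leading-symbol argument gives the polynomial commutant of the Rabi model [10]. The chain arguments rely on spatial locality, which (1) lacks. We use instead a grading in which the boson moves on an elliptic curve while the spins are frozen.

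Section 2 sets up the commutator and recovers the charges on (2). Section 3 establishes a cancellation property. Sections 4 and 5 prove Theorem 1, and Section 6 proves Theorem 2.

## 2 Symbols and conserved operators

### 2.1 The commutator with the Hamiltonian

Let $R=\bigoplus_rR_r$ be the commutative algebra generated by symbols $S_j^\pm,S_j^z$, with every product of two symbols of the same level set to zero. Its monomials form a basis of the spin operators, and we call $r$ the spin degree. The spin commutation relations extend by the Leibniz rule to a Poisson bracket $\{\,,\}$ on $R$. Put

$$G^\pm=\sum_jg_jS_j^\pm,\quad K=G^+G^-,\quad Z=\sum_jg_j^2S_j^z,\quad \mathcal E=\sum_j2\varepsilon_jS_j^z,\quad S^z=\sum_jS_j^z,$$

and $X^\pm=\{G^\pm,\cdot\}$. Then $\{G^+,G^-\}=2Z$ and $\{K,\cdot\}=G^-X^++G^+X^-$.

We represent polynomials in $b,b^\dagger$ by their Weyl-ordered symbols in $\beta,\bar\beta$, and write

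$$\nu=\beta\bar\beta,\quad \theta=\bar\beta\partial_{\bar\beta}-\beta\partial_\beta,\quad v=\beta G^++\bar\beta G^-,\quad w=\beta G^+-\bar\beta G^-.$$

Left and right multiplication by $b$ act as $\beta\pm\frac12\partial_{\bar\beta}$, and by $b^\dagger$ as $\bar\beta\mp\frac12\partial_\beta$. It follows that on $R[\beta,\bar\beta]$ we have exactly

$$[H,\cdot]=d_0+d_1+d_2-\frac U2\partial_\beta\partial_{\bar\beta}\theta+\frac12\sum_jg_j\Big(\partial_{\bar\beta}\frac{\partial}{\partial S_j^-}-\partial_\beta\frac{\partial}{\partial S_j^+}\Big),\tag{3}$$

where

$$D=G^+\partial_{\bar\beta}-G^-\partial_\beta,\quad d_0=2U\nu\theta+D,\quad d_1=\beta X^++\bar\beta X^-,\quad d_2=(\omega-U)\theta+\{\mathcal E,\cdot\}.$$

We will assign one positive weight to $\beta,\bar\beta$ and another to the spin symbols. The operator product then equals the product in $R[\beta,\bar\beta]$ up to terms of lower weight.

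### 2.2 The integrable manifold

The existence of Gaudin-type charges on (2) is noted in [6], and we verify it for completeness. Under (2) the $\varepsilon_j$ are distinct. Define

$$\tau_j=(2\varepsilon_j-\omega-2UN_b)S_j^z+g_j(bS_j^++b^\dagger S_j^-)+T_j,$$

$$T_j=\sum_{l\ne j}\frac{g_jg_l(S_j^+S_l^-+S_j^-S_l^+)+2g_l^2S_j^zS_l^z}{2(\varepsilon_j-\varepsilon_l)}.$$

Set

$$\kappa_j=2\varepsilon_j-\omega+U-2U\nu,\quad w_j=g_j(\beta S_j^+-\bar\beta S_j^-),\quad y_j=g_j(S_j^+G^--S_j^-G^+).$$

We have $\{\mathcal E,T_j\}=y_j$, and (2) gives $X^\pm T_j=\pm2US_j^zG^\pm$. By (3), the commutators of $H$ with the three terms of $\tau_j$ have symbols

$$-2US_j^zw-\kappa_jw_j,\qquad\kappa_jw_j-y_j,\qquad2US_j^zw+y_j.$$

These sum to zero. The terms linear in $b$ show that the $\tau_j$ are linearly independent.

To see that they commute, fix $N$ and scale $(g_j,U)\to(sg_j,s^2U)$, which preserves (2). For generic $\varepsilon_j,\omega$ and small $s$ the spectrum of $H$ is simple, so $[\tau_i,\tau_j]=0$. This identity extends to all $s$ by polynomiality, and to the whole manifold by continuity.

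## 3 A cancellation property

The algebra $R$ has zero divisors, but in low degree collective operators can be cancelled. The proof uses a Laplacian in the manner of Kostant [11].

**Lemma 1.** *Let $u_1,u_2\in R_1$ have linearly independent restrictions to each of $m$ disjoint sets of levels, and let $m>2r$. If $f_1,f_2\in R_r$ and $u_1f_1+u_2f_2=0$, then $(f_1,f_2)=(u_2\phi,-u_1\phi)$ for some $\phi\in R_{r-1}$.*

*Proof.* Enlarge the sets to a partition, so that $R$ is a tensor product of $m$ factors. In each factor denote $1,u_1,u_2$ by $|0\rangle,|1\rangle,|2\rangle$. Choose an inner product making these orthonormal and different degrees orthogonal.

Rescale the degree $d\ge1$ part of each factor by $t^{d-1}$. As $t\to0$, multiplication by $u_a$ tends to $E_a=\sum_i|a\rangle\langle0|_i$. Exactness of the complex $R_{r-1}\to R_r^2\to R_{r+1}$ is an open condition, and the complexes with $t\ne0$ are isomorphic. It therefore suffices to treat the $E_a$.

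Let $E_1f_1+E_2f_2=0$, with $f=(f_1,f_2)$ orthogonal to every $(E_2\phi,-E_1\phi)$. Then $E_2^*f_1=E_1^*f_2$, and

$$0=\Big\|\sum_aE_af_a\Big\|^2=\sum_{a,c}\|E_c^*f_a\|^2+\sum_{a,c,i}\big\langle f_a,\big(\delta_{ac}|0\rangle\langle0|_i-|c\rangle\langle a|_i\big)f_c\big\rangle.$$

At least $m-r$ factors are in the state $|0\rangle$. The negative term acts as a swap, of norm one, on each of at most $r$ factors. Thus $0\ge(m-2r)\|f\|^2$, and $f=0$. ∎

Lemma 1 says that the first Koszul homology of $R$ over $\mathbb C[u_1,u_2]$ vanishes in degrees at most $r+1$. This homology counts minimal relations, so the module has no relations in those degrees.

Let $R^\circ$ be a complement to the ideal $(G^+,G^-)$, spanned by homogeneous eigenvectors of $\{S^z,\cdot\}$. Applying the lemma to $(G^+,G^-)$ and $(G^+,Z)$ with $m=M$ gives the following property.

**(F)** *If $M>2r$, the map $\mathbb C[G^+,G^-]\otimes R^\circ\to R$ is bijective in degrees at most $r+1$. Multiplication by $G^+$, $G^-$ or $Z$ is injective on $R_r$.*

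In this range, equations involving $D$ or $d_0$ can be solved coordinate by coordinate in the polynomial ring $P=\mathbb C[G^+,G^-,\beta,\bar\beta]$.

Over the field $\mathbb F=\mathbb C(G^+,G^-)$ we may use $v,w$ as coordinates, with $Dv=0$ and $Dw=-2K$. Since $G^+$ and $G^-$ are coprime, the kernel of $D$ in $P$ is $\mathbb C[G^+,G^-,v]$. Its elements have boson degree no larger than their spin degree.

**Lemma 2.** *If $M>2k$, every conserved $k$-body operator is polynomial in $b,b^\dagger$.*

*Proof.* Every matrix in the number basis is a unique formal normal-ordered series, on which $[b,\cdot]$ and $[b^\dagger,\cdot]$ again act as $\partial_{\bar\beta}$ and $-\partial_\beta$. Decompose the operator by spin degree as $Q=\sum_{r\le k}Q_r$.

The degree $r+1$ part of $[H,Q]=0$ expresses $DQ_r$ through the coefficients of $Q_{r+1}$ and $Q_{r+2}$, multiplied by polynomials in $b,b^\dagger$. By downward induction $DQ_r$ is polynomial. The components of $Q_r$ of sufficiently high boson degree thus lie in $\ker D$, and so they vanish. ∎

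## 4 Reduction to a spin problem

Let $U\neq0$ and $M\ge6k+2$. Then (F) holds through spin degree $k+3$, which covers every expression in this section.

Give $\beta,\bar\beta$ weight 1 and each spin symbol weight 3. The leading symbols of $H$ and $N$ are $h=U\nu^2+v$ and $S^z$. The operators $d_0,d_1,d_2$ raise the weight by $2,1,0$, and the other terms of (3) lower it.

### 4.1 The boson motion with frozen spins

Direct calculation gives

$$d_0h=0,\quad d_0\nu=w,\quad d_0w=-2U\nu v-2K,\quad w^2=p(\nu):=(h-U\nu^2)^2-4K\nu.\tag{4}$$

We now apply the classical reduction of elliptic integrals. Each element of $\mathbb F[\beta,\bar\beta]$ is uniquely $A+wB$ with $A,B\in\mathbb F[h,\nu]$. With primes denoting $\partial_\nu$ at fixed $h$,

$$d_0(A+wB)=wA'+pB'+\tfrac12p'B.$$

If $B$ has degree $m$ in $\nu$, then $pB'+\frac12p'B$ has degree $m+3$, because the leading coefficient is multiplied by $(m+2)U^2$. Hence $\ker d_0=\mathbb F[h]$, and the image contains no nonzero element of $\mathbb F[h,\nu]$ of degree at most two in $\nu$.

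We also have $\mathbb F[h]\cap P=\mathbb C[G^+,G^-,h]$, since the top boson coefficient of $h$ is the constant $U$. Using (F) and $v=h-U\nu^2$, we obtain two statements in our range of degrees.

1. The kernel of $d_0$ consists of the sums $\sum_ah^aq_a$ with $q_a\in R$.
2. If $\sum_ah^a(f_a+v\tilde f_a)$ is in the image of $d_0$, with $f_a,\tilde f_a\in R$, then all $f_a=\tilde f_a=0$.

Write $\equiv$ for equality modulo the image of $d_0$. For $f\in R$,

$$2K\,d_1f=v\{K,f\}+w(G^-X^+-G^+X^-)f.$$

By (4), the elements $w$, $\nu w$ and $\nu v+K/U$ lie in that image. Therefore

$$2K\,d_1f\equiv v\{K,f\},\qquad2K\nu\,d_1f\equiv-\frac KU\{K,f\}.\tag{5}$$

Both relations may be multiplied by powers of $h$.

### 4.2 Two conditions on the leading symbol

Let $Q$ be a conserved $k$-body operator. It is polynomial by Lemma 2, say of weight $\lambda$. Its leading symbol is annihilated by $d_0$, so it equals

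$$\sum_ah^aq_a,\qquad q_a\in R_{r_a},\quad4a+3r_a=\lambda,\quad a+r_a\le k.$$

The inequality holds because the terms $v^aq_a$ of highest spin degree cannot cancel.

The operator $Q-\sum H^aq_a$ has weight at most $\lambda-1$. The weight $\lambda+1$ part of $[H,Q]=0$ therefore gives $\sum h^ad_1q_a\equiv0$. By (5) and statement 2,

$$\{K,q_a\}=0.\tag{6}$$

For any $q\in R_r$ with $\{K,q\}=0$ and $M>2r$, Lemma 1 supplies $\phi\in R_{r-1}$ such that

$$X^\pm q=\pm G^\pm\phi,\qquad\text{and hence}\qquad\{K,\phi\}=-2\{Z,q\}.\tag{7}$$

The second identity follows by evaluating $[X^+,X^-]q=2\{Z,q\}$ with the first.

Let $\phi_a$ correspond to $q_a$, and let $Y_a$ be the operator with symbol $q_a-\nu\phi_a$. Since $d_1q_a=w\phi_a=d_0(\nu\phi_a)$, the commutator $[H,Y_a]$ has weight at most $3r_a$. Its component of that weight is $\{\mathcal E,q_a\}-\nu\,d_1\phi_a$.

Now $Q-\sum H^aY_a$ is $k$-body of weight at most $\lambda-1$, and its commutator with $H$ has weight at most $\lambda$. Its component of weight $\lambda-1$ thus lies in $\ker d_0$ and has the form $\sum h^a\tilde q_a$. After we also subtract $\sum H^a\tilde q_a$, the remainder has weight at most $\lambda-2$. The weight $\lambda$ part of $[H,Q]=0$ becomes

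$$\sum_ah^a\big(\{\mathcal E,q_a\}-\nu\,d_1\phi_a+d_1\tilde q_a\big)\equiv0.$$

Multiplying by $2K$ and using (5) and (7), we find

$$\sum_ah^a\big(2K\{\Delta,q_a\}+v\{K,\tilde q_a\}\big)\equiv0,\qquad\Delta=\sum_j\delta_jS_j^z,\quad\delta_j=2\varepsilon_j-\frac{g_j^2}U.$$

Statement 2 and (F) now give

$$\{\Delta,q_a\}=0.\tag{8}$$

The $\delta_j$ are all equal precisely when (2) holds.

## 5 Solution of the spin problem

**Proposition.** *Let the pairs $(\delta_j,g_j^2)$ be distinct, with the $\delta_j$ not all equal, and let $M\ge6r+2$. If $q\in R_r$ satisfies $\{K,q\}=\{\Delta,q\}=0$, then $q$ is a multiple of $(S^z)^r$.*

We may take $r\ge1$. Write $\partial=\{\Delta,\cdot\}$, which is diagonal on monomials. A subscript $A$ will restrict a collective operator to a set $A$ of levels. We need one observation.

**(L)** *An element of $R$ annihilated by $\partial$ and $X_A^\pm$ involves no level of $A$.*

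Indeed, the Lie algebra generated by $\Delta$ and $G_A^\pm$ contains $Z_A$. The $S_j^+$ with $j\in A$ have distinct joint eigenvalues under $\Delta$ and $Z_A$, as do the $S_j^-$. The algebra therefore contains each of them, and the three spin symbols of a level carry no invariant vector.

### 5.1 The case of many unequal pairs

Suppose there are $2r+1$ disjoint pairs of levels, each with two different values of $\delta$. This is the only assumption on $M$ in this subsection.

Let $G_\delta^\pm$ and $Z_\delta$ denote $G^\pm$ and $Z$ with an extra factor $\delta_j$ in each summand, and put $\tilde K=G_\delta^+G^-+G^+G_\delta^-$. Take $\phi$ from (7). Applying $\partial$ to (7) gives

$$\{G_\delta^\pm,q\}=\pm G_\delta^\pm\phi+G^\pm\partial\phi,\qquad\text{so}\qquad\{\tilde K,q\}=2K\partial\phi.$$

By the Jacobi identity, $q$ commutes with $\{K,\partial K\}=2Z\tilde K-4Z_\delta K$. With $\psi=\{Z,q\}$, this says

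$$\tilde K\psi=2K\big(\{Z_\delta,q\}-Z\partial\phi\big).\tag{9}$$

We first show that $\psi=0$. Equation (9) puts $G^-G_\delta^+\psi$ in $G^+R$. Lemma 1, applied to $(G^+,G^-)$ and then to $(G^+,G_\delta^+)$, gives $\psi\in G^+R$.

If $\psi\ne0$, write $\psi=(G^+)^a\chi$ with $a\ge1$ maximal. Since $\partial\psi=0$, cancellation yields $aG_\delta^+\chi+G^+\partial\chi=0$. Lemma 1 then gives $\chi\in G^+R$, contradicting maximality.

Hence $\psi=0$, and $\{K,\phi\}=0$ by (7). Moreover, (9) reduces to $Z\partial\phi=\{Z_\delta,q\}$. The right side is annihilated by $\partial$, so $\partial^2\phi=0$, and therefore $\partial\phi=0$.

By induction on $r$, $\phi=c(S^z)^{r-1}$. As $X^\pm S^z=\mp G^\pm$, the element $q+\frac cr(S^z)^r$ is annihilated by $X^\pm$ and $\partial$. It vanishes by (L).

### 5.2 The case of one dominant value

Let $B$ be a largest set of levels with a common value $\delta_B$. The maximal number of disjoint unequal pairs is $\min(\lfloor M/2\rfloor,M-|B|)$. If Section 5.1 does not apply, then $|B|\ge M-2r\ge4r+2$.

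Setting the symbols of some levels to zero preserves products and brackets, so our equations restrict to any subset of levels. Choose $j\notin B$ and restrict to $B\cup\{j\}$. Let $q_B$ be the part of $q$ not involving $j$, and let $q'$ be the coefficient of $S_j^z$.

The three terms of

$$K=K_B+g_jS_j^+G_B^-+g_jS_j^-G_B^+$$

have different eigenvalues under $\partial$, so each commutes with $q$. The first gives $\{K_B,q_B\}=\{K_B,q'\}=0$. The other two give $X_B^\pm q_B=\mp G_B^\pm q'$. By (7), $\{Z_B,q_B\}=0$.

The squared couplings are distinct on $B$. Section 5.1 therefore applies to $B$ with $Z_B$ in place of $\Delta$, and gives $q_B=c(S_B^z)^r$. Subtracting $c(S^z)^r$ from the original $q$, we may assume $q_B=0$.

Suppose $q\ne0$. Choose a minimal set $A$, disjoint from $B$, such that the restriction of $q$ to $A\cup B$ is nonzero, and work with this restriction. Then $A\neq\emptyset$, and every monomial of $q$ contains every level of $A$. Multiplication by $G_A^\pm$ kills such monomials, so

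$$0=\{K,q\}=\{K_B,q\}+(G_B^-X_A^++G_B^+X_A^-)q.$$

The first term is annihilated by $\partial$. The second is a sum of eigenvectors with nonzero eigenvalues $\pm(\delta_j-\delta_B)$. Both terms therefore vanish.

Apply $\{K_B,\cdot\}$ to the second. Since $\{K_B,G_B^\pm\}=\mp2Z_BG_B^\pm$, we get

$$Z_B(G_B^-X_A^+-G_B^+X_A^-)q=0.$$

Property (F) for $B$ now gives $X_A^\pm q=0$, which contradicts (L). This proves the Proposition.

### 5.3 Completion of the proof of Theorem 1

By (6), (8) and the Proposition, $q_a=c_a(S^z)^{r_a}$. The operator $Q-\sum c_aH^aN^{r_a}$ is conserved, is $k$-body, and has smaller weight. Induction on the weight completes the proof. ∎

## 6 The model without self-interaction

For $U=0$ the elliptic curve degenerates and a different grading is needed. Give $\beta,\bar\beta$ weight 1 and each spin symbol weight 2. The leading part of (3) is $D+d_1$, and the leading symbols of $H$ and $N$ are $v$ and $\nu+S^z$.

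By Lemma 2 a conserved $k$-body operator is polynomial, and we may take it to be an eigenvector of $[N,\cdot]$. Its leading symbol $F$ is also such an eigenvector, and it satisfies $(D+d_1)F=0$. We show by induction on $k$ that any homogeneous $F$ with these properties is a combination of the $v^c(\nu+S^z)^d$ with $c+d\le k$. Subtracting polynomials in $H$ and $N$ then proves Theorem 2.

### 6.1 Restriction to a line

Write $S_j^\pm=S_j^x\pm iS_j^y$ and $G^\pm=G^x\pm iG^y$. Let $\bar F$ be $F$ at $\beta=\bar\beta=\rho$, reduced modulo $G^x$.

Suppose $\bar F=0$. Each coordinate of $F$ in (F) then vanishes on $\{\beta=\bar\beta,\ G^+=-G^-\}$. It also vanishes on the images of this set under the scaling generated by $N$, and these are dense in the irreducible quadric $v=0$. Thus $F=vF_1$, with $F_1$ of spin degree at most $k-1$. By (F), $(D+d_1)F_1=0$, and the induction applies.

Now suppose $\bar F\neq0$. It satisfies

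$$G^+\partial_\rho\bar F+2\rho\{G^x,\bar F\}=0.\tag{10}$$

By (F), $G^+$ can be cancelled modulo $G^x$. The term of $\bar F$ of highest spin degree $d\le k$ is therefore independent of $\rho$, and the weight is $2d$. Since $\rho^2+S^z$ solves (10), we have

$$\bar F=\sum_{a=0}^d(\rho^2+S^z)^aq_a,\qquad q_a\in R_{d-a},\quad\{G^x,q_a\}=0.$$

The last equation holds at first modulo $G^x$. We can choose representatives satisfying it exactly, because $\{G^x,\cdot\}$ is diagonalisable.

Put $f=F|_{\beta=\bar\beta=0}$. This is an eigenvector of $\{S^z,\cdot\}$, and

$$f=\sum_a(S^z)^aq_a\pmod{G^x}.\tag{11}$$

We show below that $q_a\in G^xR$ for all $a<d$. Then $q_d$ is a nonzero constant. So $f$ contains monomials in the $S_j^z$ alone, and the eigenvalue of $F$ under $[N,\cdot]$ is zero. Hence $F-q_d(\nu+S^z)^d$ falls under the first case, which completes the induction.

### 6.2 Elimination of the remaining coefficients

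Suppose $a<d$ is minimal with $q_a\notin G^xR$, and put $r=d-a$.

For vectors $\xi_1,\dots,\xi_p\in(\mathbb C^3)^M$ supported on disjoint sets of levels, evaluation at $\sum t_i\xi_i$ is a homomorphism $R\to\mathbb C[t_1,\dots,t_p]/(t_i^2)$. Write $q(\xi_1,\dots,\xi_p)$ for the coefficient of $t_1\cdots t_p$ in the image of $q$.

There are such vectors $\xi_i^0$, with supports $A_i$ of at most two levels, for which

$$G^x(\xi_i^0)=0,\qquad q_a(\xi_1^0,\dots,\xi_r^0)\ne0.\tag{12}$$

To see this, fix the $S^y$ and $S^z$ factors of a monomial. In the remaining variables $g_jS_j^x$, multiplication by $G^x$ is the raising operator on a tensor power of $\mathbb C^2$. The functionals vanishing on its image are the lowest weight vectors. These are spanned by products of two-site singlets and down spins, by the standard description of two-row Specht modules [12]. Such products are exactly evaluations of the kind in (12).

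Choose distinct additional levels $l_1,\dots,l_r$ with the following property. No vanishing sum $\sum\pm g_j$, with at most one term from each set $A_i\cup\{l_i\}$, involves any $l_i$. In case (b) every choice works. In case (a) we choose the levels successively. At each step at most $7^{r-1}$ values of $|g|$ are forbidden and fewer than $3r$ levels are in use, so a choice exists.

Since $3r+a\le M$, we may also take unit $z$-vectors $\zeta_1,\dots,\zeta_a$ on $a$ further levels.

For any $\xi_i$ supported on $A_i$, let $\hat\xi_i$ be its unique extension to $A_i\cup\{l_i\}$ on which $G^x$, $G^y$ and $S^z$ vanish. By (11) and the minimality of $a$,

$$\Phi(\xi_1,\dots,\xi_r):=f(\hat\xi_1,\dots,\hat\xi_r,\zeta_1,\dots,\zeta_a)=a!\,q_a(\hat\xi_1,\dots,\hat\xi_r).$$

Regard this multilinear form as an element of $R_r$. The extension commutes with rotations about the $z$-axis, so the first expression shows that $\Phi$ is an eigenvector of $\{S^z,\cdot\}$.

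For the second expression, expand $q_a$ in $S_j^x$ and $S_j^y\pm iS_j^z$, which have eigenvalues $0$ and $\pm g_j$ under $\{G^x,\cdot\}$. Only monomials with one factor from each $A_i\cup\{l_i\}$ contribute. Each has total eigenvalue zero, so any factor it has at $l_i$ must be $S_{l_i}^x$. Thus $\Phi/a!$ is obtained from these monomials by the substitution

$$S_{l_i}^x\to-G_{A_i}^x/g_{l_i}.$$

Consequently $\{G^x,\Phi\}=0$, and (12) gives $\Phi\ne0$.

The elements $S^z$ and $G^x$ generate $G^\pm$ and $Z$. As the $g_j^2$ are distinct, they generate all of $\bigoplus_j sl(2)$. A common eigenvector of this semisimple algebra is invariant, and $R_r$ has no nonzero invariant for $r\ge1$. This contradiction proves Theorem 2. ∎

## 7 Conclusion

For $U\ne0$ and distinct levels, the Hamiltonian (1) has only two possible behaviours. On the manifold (2) it has $M$ commuting two-body charges. Everywhere else, $H$ and $N$ generate all conserved operators involving up to $(M-2)/6$ levels per term. The manifold found in [4] and enlarged in [5, 6] is therefore the only one that is integrable by few-body charges. For $U=0$, distinct values of $|g_j|$ likewise exclude further charges.

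Our arguments do not address operators involving more levels, or operators conserved only in one sector of fixed $N$. Two questions also remain at $U=0$: whether the range in Theorem 2(a) can be made linear in $M$, and what happens when the $|g_j|$ are repeated without all being equal.
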